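\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Tate K-theory of Symmetric Groups]{Tate K-theory of Symmetric Groups modulo Transfers: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 55N34; Secondary 19L47, 20C30}

\begin{abstract}
Huan showed that the quotient of the Tate K-theory of $\Sigma_N$ by its transfer ideal represents the subgroups of order $N$ of the Tate curve. We give a short proof of this theorem and of its version for quasi-elliptic cohomology. The proof induces representations from the centralizer of a permutation to the monoid of all maps commuting with it, and then applies the fundamental theorem on symmetric polynomials. It uses no knowledge of the irreducible representations of symmetric groups or wreath products.
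\end{abstract}

\maketitle

\section{Introduction}

Power operations in an elliptic cohomology theory are expected to reflect the isogenies of its elliptic curve. The model for this expectation is a theorem of Strickland \cite{Str98}, which obtains the scheme of finite subgroups of the Lubin--Tate formal group from the Morava $E$-theory of symmetric groups by dividing out transfers.

For the Tate curve the relevant theory is equivariant Tate K-theory, which goes back to Devoto \cite{Dev96}. Its power operations are due to Ganter \cite{Gan07}, \cite{Gan13}. Quasi-elliptic cohomology is a form of this theory over $\Z[q^{\pm}]$, and Huan \cite{Hua16} used it to establish the analogue of Strickland's theorem. In this paper we prove Huan's result by a shorter and more elementary argument.

\subsection{Classification of the finite subgroups}

Fix $N\geq1$. In either theory, the transfer ideal is the sum of the images of the transfers from the subgroups $\Sigma_k\times\Sigma_{N-k}\subset\Sigma_N$ with $0<k<N$. The two statements below make up Theorem 6.4, \cite{Hua16}. The products are indexed by ordered pairs $(d,e)$ of positive integers.

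\begin{theorem}\label{thmqell}
There is an isomorphism of $\Z[q^{\pm}]$-algebras
\[
QEll^0_{\Sigma_N}(\pt)/\mathcal{I}^{QEll}_{tr}\cong\prod_{N=de}\Z[q^{\pm}][q']/\langle q^d-q'^e\rangle
\]
under which $q'$ is the class of the power operation $\mathbb{P}_N(q)$.
\end{theorem}

\begin{theorem}\label{thmtate}
There is an isomorphism of $\Z((q))$-algebras
\[
(K^0_{Tate})_{\Sigma_N}(\pt)/I^{Tate}_{tr}\cong\prod_{N=de}\Z((q))[q']/\langle q^d-q'^e\rangle
\]
under which $q'$ is the class of the power operation $P^{Tate}_N(q)$. This ring classifies the subgroup schemes of order $N$ of the Tate curve.
\end{theorem}

\subsection{The method}

Both theorems are questions about the representation ring of the centralizer $C$ of a permutation $\sigma$. In the essential case $C$ is a wreath product $(\Z/e)\wr\Sigma_d$. The hard part is to show that, modulo transfers, its representation ring is generated over $\Z$ by one linear character. The proof in \cite{Hua16} lists the irreducible representations of a fibred wreath product by Clifford theory (Theorem 4.8 there). It then invokes Atiyah's results on $R\Sigma_d$ in \cite{Ati66}, and compares induction in the two groups by a calculation with cosets.

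We replace these steps by one construction. Let $M$ be the monoid of \emph{all} self-maps of $\{1,\dots,N\}$ that commute with $\sigma$. For any representation $W$ of $C$, put
\[
\widehat W=\C[M]\otimes_{\C[C]}W .
\]
A map that is not invertible has a proper image, so $\widehat W$ equals $W$ modulo transfers. On the other hand, $\C[M]$ is a tensor power of $\C^N$, so the character of $\widehat W$ is a symmetric polynomial. One then only has to look at symmetric powers, where the answer is visible on monomials. The outside inputs to the computation are the fundamental theorem on symmetric polynomials and the fact that characters determine representations.

\subsection{Relation to earlier work}

The division by cycle type, and the use of character values to rule out further relations, are as in Section 6.3, \cite{Hua16}. For $\sigma=1$, the passage from $W$ to $\widehat W$ is Schur's: $W$ is the multilinear weight space of its Schur functor. A reference is Chapter 6, \cite{Gre80}. Studying such functors through symmetric polynomials is the method of Section 1, \cite{Ati66} and, for wreath products, of Appendix B to Chapter I, \cite{Mac95}.

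The idea of generating the quotient by classes of the permutation representation is already in \cite{Str98}. Schlank and Stapleton \cite{SS15} reprove and extend Strickland's theorem by reduction to representation theory. The result closest to our Steps 1 and 2 below is that exterior powers of the standard monomial representations generate the representation ring of the wreath product of a finite abelian group with $\Sigma_d$. This is Theorem 4.2, \cite{Har14}, where it is proved with Deligne categories and a different proof by Schlank and Stapleton is reported. For $\Sigma_d$ itself see Boorman \cite{Boo75} and Marin \cite{Mar11}. We need generation only modulo transfers, and the monoid $M$ gives this directly.

Another approach is to show that the induction ring of all the wreath products is polynomial, as in \cite{Mac95}, and to pass to indecomposables. Stapleton \cite{Sta26} recently used the corresponding polynomiality to shorten the freeness step in Strickland's theorem. We use none of these structure theorems.

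Section \ref{secdef} recalls the definitions. The computation is Proposition \ref{key}.

\section{The two theories and their power operations}\label{secdef}

Representations and vector bundles are complex and of finite rank, and groups act on the left. We work in degree zero and omit it from the notation.

\subsection{Quasi-elliptic cohomology and Tate K-theory}

Let $G$ be a finite group and $Y$ a finite $G$-set. For $\sigma\in G$ write $C=C_G(\sigma)$ and $\Lambda_G(\sigma)=(C\times\R)/\langle(\sigma,-1)\rangle$. By definition (Section 3.2, \cite{Hua16}),
\[
QEll_G(Y)=\prod_{\sigma\in G_{conj}}K_{\Lambda_G(\sigma)}(Y^\sigma),
\]
with one $\sigma$ from each conjugacy class and with $\R$ acting trivially on $Y^\sigma$.

The group $K_C(Y^\sigma)$ is graded by $\Q/\Z$: its part $K_C(Y^\sigma)_r$ is spanned by the bundles on which $\sigma$ acts as the scalar $\exp(2\pi ir)$. Now decompose a $\Lambda_G(\sigma)$-bundle under the central circle, the image of $\R$. It becomes a sum $\bigoplus_r W_rq^r$, where $W_r$ is a $C$-bundle and $[h,t]$ acts on $W_rq^r$ by $\exp(2\pi irt)h$. The relation $[\sigma,0]=[1,1]$ says exactly that $W_r$ has degree $r$. So the $\sigma$-factor of $QEll_G(Y)$ is the ring of finite sums
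\begin{equation}\label{series}
\sum_{r\in\Q}w_rq^r,\qquad w_r\in K_C(Y^\sigma)_r .
\end{equation}

The $\sigma$-factor of $(K_{Tate})_G(Y)=QEll_G(Y)\otimes_{\Z[q^{\pm}]}\Z((q))$ is obtained by allowing all series (\ref{series}) whose exponents are bounded below. This is the description in Section 2, \cite{Gan13}, with $q$ inverted. We treat the two theories together. We write $E$ for either of them, and $A$ for its coefficient ring $\Z[q^{\pm}]$ or $\Z((q))$.

\subsection{The power operation on $q$}\label{secpower}

From now on $G=\Sigma_N$ acts on $X=\{1,\dots,N\}$. Suppose that $\sigma$ has $d$ cycles, all of length $e$. Choose points $b_1,\dots,b_d$, one in each cycle, and put $\zeta=\exp(2\pi i/e)$. The elements $h\in C$ are given by
\begin{equation}\label{coords}
h(b_j)=\sigma^{m_j}b_{\tau(j)},\qquad \tau\in\Sigma_d,\quad m_1,\dots,m_d\in\Z/e .
\end{equation}
The sum of the $m_j$ is additive under composition, so
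\[
x(h)=\zeta^{m_1+\dots+m_d}
\]
is a linear character of $C$. We have $x^e=1$. Since $x(\sigma)=\zeta^d$, the degree of $x$ is $d/e$.

By the definition of $\mathbb{P}_N$ (Section 4.2 and Example 4.13, \cite{Hua16}), the $\sigma$-component of $\mathbb{P}_N(q)$ is a tensor product of rescaled lines $q^{1/e}$, one for each cycle. The element $[h,t]$ permutes these factors by $\tau$ and rotates the $j$-th one by $m_j+t$. It therefore acts as $\prod_j\exp(2\pi i(m_j+t)/e)$. In the notation (\ref{series}), this component is
\begin{equation}\label{qprime}
q'=x\,q^{d/e}.
\end{equation}
The operation $P^{Tate}_N$ (Definition 5.10, \cite{Gan07}; Definition 3.15, \cite{Gan13}) is defined by the same rescaling and tensor product, so it takes the same value on $q$.

\section{Finite subgroups of the Tate curve}

\subsection{Background}

Here we explain why the ring in Theorem \ref{thmtate} classifies subgroups. This is known; see Section 6.1, \cite{Hua16} and \cite{Hua17}. We include a proof over an arbitrary base ring for completeness. The computation in the next two subsections does not depend on it.

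Let $T$ be the group scheme $(\Gm\times\Q)/\langle(q,1)\rangle$ over $\Z[q^{\pm}]$. We use two standard facts. First, over $\Z((q))$ the group schemes $Tate(q)[N]$ and $T[N]$ are isomorphic (Sections 8.7 and 8.8, \cite{KM85}). Second, a finite locally free commutative group scheme of rank $n$ is killed by $n$ (Deligne; see Section 1, \cite{TO70}).

\begin{proposition}\label{moduli}
For every $\Z((q))$-algebra $B$, the finite locally free closed subgroup schemes of rank $N$ of $Tate(q)_B$ correspond naturally to the $\Z((q))$-algebra maps $\prod_{N=de}\Z((q))[q']/\langle q^d-q'^e\rangle\to B$.
\end{proposition}

\begin{proof}
By the two facts we may classify subgroups $\Gamma$ of $T_B$ instead, and we may assume $B\neq0$. For $r\in\Q$ let $\Gamma_r\subset\Gm$ be the subscheme of those $u$ with $(u,r)\in\Gamma$. Then $\Gamma_{r+1}=q\Gamma_r$, and $\Gamma$ is the disjoint union of the $\Gamma_r$ with $0\leq r<1$.

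Given $N=de$ and $q'\in B$ with $q'^e=q^d$, the formulas
\begin{equation}\label{subgroup}
\Gamma_{j/e}=\{u\mid u^d=q'^j\}\quad(j\in\Z),\qquad \Gamma_r=\emptyset\quad(r\notin\tfrac1e\Z)
\end{equation}
define a subgroup of rank $N$. It determines $d$, $e$ and $q'$.

Conversely, let $\Gamma$ have rank $N$. It is killed by $N$, so only $r\in\frac1N\Z$ occur. After dividing $\Spec B$ into finitely many open and closed pieces, we may assume that each $\Gamma_r$ has constant rank. A nonempty $\Gamma_r$ then has a point fppf locally, so it is a $\Gamma_0$-torsor. Hence the $r$ with $\Gamma_r\neq\emptyset$ form a group $\frac1e\Z$, and $\Gamma_0$ has rank $d=N/e$. Thus $\Gamma_0$ is a closed subscheme of $\mu_d$ of the same rank, and so equals $\mu_d$.

The function $u^d$ on the torsor $\Gamma_{1/e}$ is invariant, so it descends to a unit $q'\in B$. For a local point $u$ of $\Gamma_{1/e}$ we have $\Gamma_{j/e}=u^j\mu_d$, which gives (\ref{subgroup}). Comparing the case $j=e$ with $\Gamma_1=q\mu_d$ gives $q'^e=q^d$.

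So a subgroup amounts to a division of $\Spec B$ into open and closed pieces indexed by $(d,e)$, with such an element $q'$ on each. This is the same as a map from the product ring to $B$.
\end{proof}

\subsection{The transfer ideal}

For a subgroup $H\subset G$, the transfer is the composite
\[
E_H(\pt)\cong E_G(G/H)\longrightarrow E_G(\pt)
\]
(Section 6.2, \cite{Hua16}; Section 2, \cite{Gan13}). On each coefficient of (\ref{series}), the second map sends a bundle over $(G/H)^\sigma$ to the direct sum of its fibres.

The disjoint union of the sets $\Sigma_N/(\Sigma_k\times\Sigma_{N-k})$ for $0<k<N$ is the set $\mathcal{P}$ of nonempty proper subsets of $X$. Define
\[
I_\sigma=\operatorname{Image}\big[K_C(\mathcal{P}^\sigma)\longrightarrow RC\big],
\]
where the map is again the sum of the fibres. This map is $RC$-linear and preserves degrees, so $I_\sigma$ is a homogeneous ideal. The $\sigma$-factor of the transfer ideal consists of the sums (\ref{series}) with all coefficients in $I_\sigma$. Hence the $\sigma$-factor of the quotient is the ring of sums
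\begin{equation}\label{quotient}
\sum_r w_rq^r,\qquad w_r\in(RC/I_\sigma)_r,
\end{equation}
finite or bounded below according to the theory.

Write $\equiv$ for congruence modulo $I_\sigma$. Suppose that a representation $U$ of $C$ is a direct sum of subspaces $U_S$, indexed by the nonempty $\sigma$-stable subsets $S\subseteq X$, with $hU_S=U_{hS}$ for all $h\in C$. The $U_S$ with $S\neq X$ form a $C$-bundle over $\mathcal{P}^\sigma$. So, by the definition of $I_\sigma$,
\begin{equation}\label{support}
U\equiv U_X .
\end{equation}

\subsection{The main theorem}

\begin{proposition}\label{key}
If $\sigma$ has cycles of different lengths, then $RC/I_\sigma=0$. If $\sigma$ has $d$ cycles, all of length $e$, then $1,x,\dots,x^{e-1}$ is a $\Z$-basis of $RC/I_\sigma$.
\end{proposition}

\begin{proof}
\textbf{Case I: different lengths.} The union of the longest cycles is a point of $\mathcal{P}^\sigma$ fixed by $C$. The trivial line over this point shows that $1\in I_\sigma$.

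\medskip
\textbf{Case II: $d$ cycles of length $e$.} We use the notation of Section \ref{secpower}. Let $V=\C[X]$ be the permutation representation, and let $V_a$ be the $\zeta^a$-eigenspace of $\sigma$, for $0\leq a<e$. Let $M$ be the monoid of all maps $f\colon X\to X$ with $f\sigma=\sigma f$. For a representation $W$ of $C$, form the $C$-representation $\widehat W=\C[M]\otimes_{\C[C]}W$.

\medskip
\emph{Step 1: $\widehat W\equiv W$.}
The image of $f\in M$ is a nonempty $\sigma$-stable set. Let $M_S$ consist of the maps with image $S$. For $h\in C$ we have $M_Sh=M_S$ and $hM_S=M_{hS}$. So (\ref{support}) applies to
\[
\widehat W=\bigoplus_S\C[M_S]\otimes_{\C[C]}W .
\]
A surjective self-map of $X$ is bijective, so $M_X=C$, and the summand for $S=X$ is $W$.

\medskip
\emph{Step 2: in $RC$, the class of $\widehat W$ is an integer polynomial in the classes $\Sym^kV_a$ with $1\leq k\leq d$.}
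An element $f\in M$ is determined by the points $f(b_j)$, and these can be chosen freely. So $f\mapsto f(b_1)\otimes\dots\otimes f(b_d)$ identifies $\C[M]$ with $V^{\otimes d}$. The left action of $C$ becomes the diagonal action. By (\ref{coords}), the right action of $h$ becomes
\[
u_1\otimes\dots\otimes u_d\longmapsto\sigma^{m_1}u_{\tau(1)}\otimes\dots\otimes\sigma^{m_d}u_{\tau(d)} .
\]
This commutes with the diagonal action of $L=\prod_aGL(V_a)$, the centralizer of $\sigma$ in $GL(V)$. So the action of $C\subset L$ on $\widehat W$ extends to $L$, and as a representation of $L$ it is a quotient of a sum of copies of $V^{\otimes d}$.

Choose a basis of each $V_a$, which has dimension $d$. The diagonal matrices of $L$ act on $V^{\otimes d}$, hence on $\widehat W$, by a sum of characters that are monomials in the entries. Their trace on $\widehat W$ is thus an integer polynomial in the entries. It is symmetric in each of the $e$ blocks of $d$ entries, being invariant under conjugation in $L$.

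The fundamental theorem on symmetric polynomials says that the complete symmetric polynomials of degrees $1,\dots,d$ generate the ring $\Z[t_1,\dots,t_d]^{\Sigma_d}$ (Section I.2, \cite{Mac95}). Applied to each block, it expresses our trace as an integer polynomial in the traces on the $\Sym^kV_a$, $1\leq k\leq d$. Every element of $C$ has finite order, so is conjugate in $L$ to a diagonal matrix. The same identity therefore holds for characters of $C$, and hence in $RC$.

\medskip
\emph{Step 3: $\Sym^kV_a\equiv0$ for $1\leq k<d$, and $\Sym^dV_a\equiv x^a$.}
The vectors $v_j=\sum_{m\in\Z/e}\zeta^{-am}\sigma^mb_j$ form a basis of $V_a$, and $hv_j=\zeta^{am_j}v_{\tau(j)}$. Assign to a monomial in the $v_j$ the union of the cycles of those $b_j$ for which $v_j$ occurs in it. This decomposes $\Sym^kV_a$ as required in (\ref{support}). For $k<d$ no monomial is assigned the whole of $X$. For $k=d$ the only such monomial is $v_1\cdots v_d$, on which $C$ acts by $x^a$.

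\medskip
By Steps 1--3, every $W$ is congruent to an integer polynomial in $x$. Since $x^e=1$, the classes $1,x,\dots,x^{e-1}$ span $RC/I_\sigma$.

\medskip
\emph{Step 4: independence.}
For $m\in\Z/e$ define $c_m\in C$ by $c_m(b_j)=b_{j+1}$ for $j<d$ and $c_m(b_d)=\sigma^mb_1$. It permutes the cycles of $\sigma$ transitively, so it fixes no point of $\mathcal{P}^\sigma$. Hence the character of any element of $I_\sigma$ vanishes at $c_m$. But $x(c_m)=\zeta^m$. So if $p(x)\in I_\sigma$ for an integer polynomial $p$ of degree less than $e$, then $p$ has $e$ distinct roots and is zero.
\end{proof}

\begin{example}
Take $\sigma=1\in\Sigma_2$ and let $W$ be the sign representation. Then $\widehat W=\bigwedge^2V=V\otimes V-\Sym^2V\equiv0-1$. This agrees with the fact that $1+W$ is the transfer of $1$ from the trivial group.
\end{example}

\begin{proof}[Proof of Theorems \ref{thmqell} and \ref{thmtate}]
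By (\ref{quotient}) and Proposition \ref{key}, the only factors that survive are those in which $\sigma$ has $d$ cycles of length $e$. There is one such conjugacy class for each factorization $N=de$. In that factor, the basis element $x^j$ of $RC/I_\sigma$ is homogeneous of degree $jd/e$. So, by (\ref{qprime}), each sum (\ref{quotient}) is uniquely of the form
\[
\sum_{j=0}^{e-1}f_j(q)\,x^jq^{jd/e}=\sum_{j=0}^{e-1}f_j(q)\,q'^j,\qquad f_j\in A .
\]
Moreover $q'^e=x^eq^d=q^d$. The factor is therefore $A[q']/\langle q^d-q'^e\rangle$, with $q'$ the value of the power operation on $q$. Taking $A=\Z[q^{\pm}]$ and $A=\Z((q))$ gives the two isomorphisms. The last assertion of Theorem \ref{thmtate} is Proposition \ref{moduli}.
\end{proof}

\end{document}
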